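# Query Complexity of Tarski's Fixed Points and Supermodular Games on Arbitrary Finite Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many evaluations of an order preserving function are needed to find a Tarski fixed point on a known finite lattice $L$. The fast algorithms in the literature are designed for grids and rely on coordinates. We prove that on **every** finite lattice a deterministic algorithm finds a fixed point with $2^{O((\log\log|L|)^3)}$ queries. This is quasi-polynomial in the number of bits of a lattice element. A recent lower bound for grids is $2^{\Omega((\log\log|L|)^2)}$, so the worst-case query complexity of Tarski's theorem is quasi-polynomial. It follows that no choice of lattice makes the problem hard for PPAD, PLS or UEOPL under polynomial black-box reductions. The upper bound also holds for finding a pure Nash equilibrium of a supermodular game whose strategy sets are arbitrary finite lattices.

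## 1 Introduction

In a supermodular game, each player chooses a strategy from a lattice, and higher choices by the opponents make higher choices more attractive (Topkis [15], Milgrom and Roberts [13]). The least best response is then an order preserving function. Tarski's theorem [14] gives it a fixed point, which is a pure Nash equilibrium. The same theorem underlies program semantics and static analysis (Cousot and Cousot [8]), where the lattices are often far from being products of chains.

Dang, Qi and Ye [9] considered the computation of such fixed points when the lattice is huge and the input size is $\log|L|$. They gave a nested binary search for the componentwise ordering on a grid. They also asked whether the problem becomes as hard as Sperner's lemma when the dimension is variable. The work that followed has concentrated on grids.

Tarski's theorem, however, assumes only a complete lattice. In this work we ask how much that assumption alone helps an algorithm. The lattice is known, and only the function is given by an oracle. Can a lattice whose elements have short names still force exponentially many queries? We show that it cannot.

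### 1.1 Main Results and Related Work

Logarithms are to base two. The *breadth* $\beta$ of a lattice is defined in Section 2.1. It equals the dimension for a grid, and it never exceeds $\log|L|$.

#### 1.1.1 Tarski's Fixed Points: Oracle Function Model

For every finite lattice $L$ with $|L|\ge4$, we give a deterministic algorithm that finds a fixed point with
$$2^{O(\log(2\beta)\,(\log\log|L|)^2)}\le 2^{O((\log\log|L|)^3)}$$
queries (Theorem 3). The constants are absolute, and no distributivity or modularity is assumed. The result bounds queries only. We do not bound the computation between queries.

On the grid $[N]^d$, the bound $O(\log^dN)$ of [9] was improved by Fearnley, Pálvölgyi and Savani [11], Chen and Li [4], and Chen, Li and Yannakakis [6]. Chen, Gao, Li, Rubinstein and Yannakakis [3] then obtained $O(5^d(\log N)^{\lceil\log d\rceil})$ for $d\ge3$. Etessami, Papadimitriou, Rubinstein and Yannakakis [10] proved a lower bound of $\Omega(\log^2N)$ in two dimensions. A super-polynomial lower bound was proved in [3], and a quantum one by Li, Ma, Yang and Zhao [12].

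For a general lattice, one can iterate the function from the bottom, or embed the lattice in a grid. Both the height and the required dimension can be exponential in a power of $\log|L|$ (Example 1). We know of no earlier bound of the form $|L|^{o(1)}$ valid for all lattices. Knowledge of the lattice is necessary: if the lattice is also given as an oracle, there is an $\Omega(|L|)$ lower bound (Chang, Lyuu and Ti [2]).

| Lattices | Upper bound | Lower bound |
|---|---|---|
| Grid $[N]^d$, fixed $d\ge3$ | $O((\log N)^{\lceil\log d\rceil})$ [3] | $(\log N)^{\Omega(\log d)}$ [3] |
| Worst lattice with at most $2^n$ elements | $2^{O(\log^3n)}$ (Theorem 3) | $2^{\Omega(\log^2n)}$ [3] |

*Table 1: Queries for finding one Tarski fixed point.*

Two ingredients come from work on grids. We keep track of the candidates that the answers have not yet excluded, in the spirit of the partial-information functions of [5, 6] and the bad pairs of [3]. We also look for two complementary subproblems, as [3] does by dividing the coordinates into two sets.

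The new step is to do this without coordinates. We show that any strong adversary can be split into two subproblems that are independent once a random lattice element is fixed. Repeated splitting creates correlations between these random elements. An entropy argument shows that a sparse random selection of them can still be fixed simultaneously, which forces the breadth to be large.

#### 1.1.2 Tarski's Fixed Points: Black-Box Hardness

Dang, Qi and Ye conjectured that the grid problem is PPAD-complete. That problem lies in PPAD $\cap$ PLS [10], and Batziou, Fearnley, Hollender and Savani [1] gave a sub-exponential reduction to it from UEOPL. We show that passing to other lattices cannot yield a polynomial black-box reduction from any of these classes (Corollary 2).

#### 1.1.3 Supermodular Games

Let $S$ be the set of strategy profiles of a supermodular game with finite lattices as strategy sets. A pure Nash equilibrium can be found with $2^{O((\log\log|S|)^3)}$ best-response queries, for any number of players (Theorem 5).

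### 1.2 Organization

Section 2 gives the definitions and the model. Section 3 presents the algorithm and states the query bound for its main step. Sections 4 and 5 prove that bound. Section 6 treats supermodular games, and Section 7 lists open problems.

## 2 Preliminaries

### 2.1 Lattices, Breadth and Tarski's Fixed Point Theorem

**Definition 1 (Lattice).** A finite nonempty partially ordered set $(L,\le)$ is a lattice if any two elements have a least upper bound $x\vee y$ and a greatest lower bound $x\wedge y$. Its least and greatest elements are $\bot$ and $\top$. The empty join is $\bot$ and the empty meet is $\top$.

**Definition 2 (Order Preserving Function).** A *violation* for $f:L\to L$ is a pair $x\le y$ with $f(x)\not\le f(y)$. The function is order preserving if it has no violation.

**Theorem 1 (Tarski [14]).** *An order preserving function from a complete lattice to itself has a fixed point.*

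**Definition 3 (Breadth).** Pairs $(y_1,z_1),\dots,(y_k,z_k)$ of elements of $L$ form a *crossing family* if
$$y_i\le z_j\iff i\ne j .$$
The breadth $\beta$ of $L$ is the largest size of a crossing family.

The next lemma is a standard Helly-type fact.

**Lemma 1.** *We have $\beta\le\log|L|$. Moreover, let $Y,Z$ be random elements of $L$, let $\gamma>0$, and put*
$$s=\bigvee\{w:\Pr[w\not\le Z]<\gamma\},\qquad t=\bigwedge\{w:\Pr[Y\not\le w]<\gamma\}.$$

1. *$\Pr[s\not\le Z]\le\beta\gamma$, and $\Pr[w\not\le Z]\ge\gamma$ for every $w\not\le s$.*
2. *$\Pr[Y\not\le t]\le\beta\gamma$, and $\Pr[Y\not\le w]\ge\gamma$ for every $w\not\ge t$.*

*Proof.* In a crossing family, $\bigvee_{i\in R}y_i\le z_j$ exactly when $j\notin R$. These joins are therefore distinct, and $2^\beta\le|L|$.

Write $s=w_1\vee\dots\vee w_k$ using as few elements of its defining set as possible. The pairs $(w_i,\bigvee_{j\ne i}w_j)$ form a crossing family, so $k\le\beta$. A union bound gives the first claim of part 1. The second is immediate from the definition of $s$. Part 2 is dual. ∎

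### 2.2 Succinct Lattices and the Oracle Function Model

An algorithm knows $L$ and its order. It learns about $f$ by querying an element $w$ and receiving $f(w)$. Its cost is the worst-case number of queries, which we compare with the input size $\log|L|$.

**Example 1 (A succinct lattice far from any small grid).** Let $L_r$ consist of the sequences $W_1\subseteq\dots\subseteq W_{2^r}$ of subspaces of $\mathbb F_2^r$, ordered termwise. A sequence is specified by a basis and the time at which each basis vector enters. Hence $\log|L_r|=O(r^2)$, while the height is $r2^r$.

Any order embedding of $L_r$ in a grid needs at least $(2^r-1)/(2r+2)$ coordinates. To see this, identify subspaces with constant sequences. There are $(2^r-1)2^{r-1}$ pairs of a vector $v$ and a linear functional $\varphi$ with $\varphi(v)=1$. For each, some coordinate must rank $\langle v\rangle$ strictly above $\ker\varphi$.

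Fix a coordinate and list the nonzero vectors $v_1,v_2,\dots$ in nonincreasing rank. If the coordinate serves $(v_j,\varphi)$, then $\varphi(v_1)=\dots=\varphi(v_j)=1$. At most $2^r/j$ functionals satisfy this. So one coordinate serves at most $(r+1)2^r$ pairs.

## 3 Quasi-Polynomial Query Algorithm under Oracle Function Model

A *record* $K$ is a finite sequence of queries together with their answers. We first describe the elements that an iteration from $\bot$ or from $\top$ might still reach, given the record.

**Definition 4 (Candidates).** The set $A_K$ consists of all $a$ for which there is a chain $\bot=a_0\le\dots\le a_k=a$ such that
$$a_i\le w\ \Longrightarrow\ a_{i+1}\le f(w)$$
for all $i<k$ and all $w$ queried in $K$. Dually, $B_K$ consists of all $b$ with a chain $\top=b_0\ge\dots\ge b_k=b$ such that $b_i\ge w$ implies $b_{i+1}\ge f(w)$. The record is *settled* if $a\le b$ for all $a\in A_K$ and $b\in B_K$.

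**Lemma 2.** *The sets $A_K$ and $B_K$ can only shrink when $K$ is extended. If $w$ is queried in $K$ and $a\in A_K$, then:*

1. *If $a\le w$, then $a\le f(w)$.*
2. *If $a\not\le w$, then some $a'\in A_K$ satisfies $a'\le a\wedge f(w)$ and $a'\not\le w$.*

*The dual statements hold for $B_K$.*

*Proof.* A longer record imposes more conditions. For part 1, use the last step of the chain of $a$; the case $a=\bot$ is trivial. For part 2, take the first element of the chain that is not below $w$. ∎

The main step of the algorithm is to reach a settled record.

**Theorem 2.** *Let $|L|\ge2$, and put*
$$n=\max\{\lceil\log|L|\rceil,\,2^{23}\},\qquad m=\lfloor576\log n\cdot\log(2\beta)\rfloor+1 .$$
*There is a deterministic strategy that, for every $f:L\to L$, reaches a settled record within $n^{23m}$ queries.*

We prove Theorem 2 in Sections 4 and 5. An optimal settling strategy depends only on the lattice. It can be found by exhaustive search of a finite game tree, without any query.

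**Algorithm 3.1.** Fixed_point($M$)

- Input: an interval $M=[\ell,h]$ of $L$ with $\ell\le f(\ell)$ and $f(h)\le h$. Initially $M=L$.
- If any answer $f(w)$ below lies outside $M$, stop and return whichever of $(\ell,w)$ and $(w,h)$ is a violation.

1. Run an optimal settling strategy for the lattice $M$. Let $K$ be its record.
2. Define, with meets and joins taken in $M$ and $w$ ranging over the queries of $K$,
$$g(x)=\bigwedge\{f(w):w\ge x\},\qquad g'(x)=\bigvee\{f(w):w\le x\}.$$
Iterate $g$ from $\ell$ until it reaches a fixed point $a$. Iterate $g'$ from $h$ until it reaches a fixed point $b$.
3. Query $a$ and $b$. If $f(a)\not\le a$ or $f(b)\not\ge b$, return a violation formed by that element and a query of $K$.
4. If $a=b$, return $a$. Otherwise call Fixed_point on the smaller of $[\ell,a]$ and $[b,h]$.

**Theorem 3.** *Let $L$ be any finite lattice of breadth $\beta$ with $|L|\ge4$, and let $f:L\to L$ be given as an oracle. Algorithm 3.1 returns a fixed point or a violation after*
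$$2^{O(\log(2\beta)(\log\log|L|)^2)}\le2^{O((\log\log|L|)^3)}$$
*queries. In particular, it returns a fixed point when $f$ is order preserving.*

*Proof.* The functions $g$ and $g'$ are order preserving, so both iterations are monotone and terminate. They use no queries. The iterates are chains as in Definition 4, so $a\in A_K$ and $b\in B_K$. Since $K$ is settled, $a\le b$.

If $f(a)\in M$ and $f(a)\not\le a=g(a)$, then $f(a)\not\le f(w)$ for some queried $w\ge a$. The case of $b$ is dual. This justifies Step 3.

In Step 4 we have $f(a)\le a\le b\le f(b)$. If $a=b$, it is a fixed point. Otherwise the two intervals are disjoint and both are valid inputs, so the size of $M$ is at least halved.

An interval has no larger size or breadth than $L$. By Theorem 2, the number of queries is at most $(n+1)(n^{23m}+2)$. ∎

The following lower bound shows that a polynomial bound is impossible.

**Theorem 4 (Chen et al. [3]).** *For $d\ge2$, every algorithm that always finds a fixed point of an order preserving function on $[N]^d$ needs*
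$$\Omega\Big(\big(\log N/\operatorname{polylog}d\big)^{\lfloor\log_4(6d+4)\rfloor}\Big)$$
*queries in the worst case.*

Taking $N=2^d$ and combining with Theorem 3, we obtain:

**Corollary 1.** *The largest query complexity of Tarski's problem over lattices with at most $2^n$ elements lies between $2^{\Omega(\log^2n)}$ and $2^{O(\log^3n)}$.*

A *black-box reduction* from an oracle search problem to Tarski's problem fixes a lattice for each input size. It computes each value of $f$ with at most $\tau$ queries to the original oracle. It also turns any fixed point or violation into a solution with at most $\tau$ queries.

**Corollary 2.** *Consider the oracle version of End-of-Line, of local search, or of Unique-End-of-Potential-Line, with $O(k)$-bit vertices. Every black-box reduction to Tarski's problem with $\tau=\operatorname{poly}(k)$ needs $\log|L|\ge2^{\Omega(k^{1/3})}$.*

*Proof.* Each of these problems contains the following one. A hidden line has vertices $(i,w_i)$ for $0\le i\le2^k$, where $w_i\in\{0,1\}^k$, $w_0=0^k$, and $i$ is the potential. A query tells whether a vertex is on the line, and if so gives its neighbors. The task is to find the last vertex.

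An adversary declares every query beyond the revealed prefix to be off the line, and extends the prefix by at most one vertex per query. After $2^k-2$ queries the last vertex is still undetermined. Theorem 3 therefore gives $2^k-2\le\tau\cdot2^{O((\log\log|L|)^3)}$. ∎

## 4 Splitting an Adversary

Fix $L$ and $n$ as in Theorem 2, so that $\beta\le n$ and $|L|\le2^n$. Also fix an *adversary*: a deterministic rule that answers each query as a function of the record so far, and repeats its answer to a repeated query.

All records in this section are produced by this adversary, and $f(w)$ is its answer in the record under discussion. A *$q$-extension* of $K$ is a record obtained from $K$ by at most $q$ further queries.

### 4.1 Conflicts and Stable Records

For $y,z\in L$, let
$$\mathrm{lo}_K(y)=\bigvee\{a\in A_K:a\le y\},\qquad \mathrm{hi}_K(z)=\bigwedge\{b\in B_K:b\ge z\}.$$

**Definition 5 (Conflict).** The pair $(y,z)$ is *in conflict at $K$* if $\mathrm{lo}_K(y)\not\le\mathrm{hi}_K(z)$. Equivalently, it has a *witness*: a pair $(a,b)\in A_K\times B_K$ with $a\le y$, $b\ge z$ and $a\not\le b$.

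A conflict implies $y\not\le z$. It persists if $y$ is raised or $z$ is lowered. Further queries never create a conflict. A record is settled exactly when $(\top,\bot)$ is not in conflict.

**Lemma 3.** *Let $\Phi$ map records to $[0,C]$ and never increase under extension. For every record, every integer $q\ge1$ and every $\delta>0$, there is a $(Cq/\delta)$-extension $K$ of that record such that $\Phi(K')\ge\Phi(K)-\delta$ for all $q$-extensions $K'$ of $K$.*

*Proof.* While some $q$-extension lowers $\Phi$ by more than $\delta$, move to it. This happens at most $C/\delta$ times. ∎

### 4.2 Finding Two Subproblems

Suppose the adversary can protect a distribution of witnesses for a long time. We find a fixed element $c$ and a random element $x$ for which it protects two kinds of conflict. The first kind has its left entry below $x$ and its right entry above $c$. In the second kind the roles of $x$ and $c$ are exchanged.

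**Lemma 4.** *Let $q\ge1$ be an integer, let $K_0$ be a record, and let $(a,b)$ be a random pair with $a\not\le b$ always. Suppose that every $n^{15}q$-extension $K$ of $K_0$ satisfies*
$$\Pr[a\notin A_K\text{ or }b\notin B_K]\le n^{-4}.$$
*Then there are a record $K$, elements $c,s,t\in L$ and a distribution $\rho$ on $L$ with the following properties. In them, $a$ and $b$ keep their marginal laws, $x\sim\rho$, and $a,b,x$ are independent.*

*(i) $\Pr[a\not\le s]\ge\frac1{2n}$ and $\Pr[b\not\ge t]\ge\frac1{2n}$.*

*(ii) $\Pr[\mathrm{lo}_K(a\wedge x)\le s\mid a\not\le s]\le3n^{-2}$ and $\Pr[\mathrm{hi}_K(b\vee x)\ge t\mid b\not\ge t]\le3n^{-2}$.*

*(iii) $\Pr[w\not\le\mathrm{hi}_K(b\vee c)]\ge n^{-8}$ for all $w\not\le s$, and $\Pr[\mathrm{lo}_K(a\wedge c)\not\le w]\ge n^{-8}$ for all $w\not\ge t$.*

*(iv) For every $q$-extension $K'$ of $K$, the probability that $(a\wedge x,\,b\vee c)$ is in conflict at $K$ but not at $K'$ is at most $n^{-11}$. The same holds for $(a\wedge c,\,b\vee x)$.*

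*Proof.* Since $a\not\le b$ always,
$$\Pr[a\not\le w]\ge\Pr[b\ge w]\qquad\text{for all }w\in L.\tag{1}$$
We need nothing else about the joint law, so from now on $a$ and $b$ are independent.

Let $w_0=\bigvee\{w:\Pr[w\not\le b]<\frac1{2n}\}$. By Lemma 1 and (1),
$$\Pr[a\not\le w_0]\ge\Pr[b\ge w_0]\ge\tfrac12 .\tag{2}$$
Starting from $K_0$, query $w_0$, and set $c_1=f(w_0)$ and $\Theta_1=L$. For $r=1,\dots,n^3$, perform the following round.

1. Let $x$ be uniform on $\Theta_r$. Apply Lemma 3, with parameters $q$ and $\delta=n^{-11}$, to the sum of the conflict probabilities of $(a\wedge x,b\vee c_r)$ and $(a\wedge c_r,b\vee x)$. Move to the resulting record $K_r$.
2. Put
$$s_r=\bigvee\{w:\Pr[w\not\le\mathrm{hi}_{K_r}(b\vee c_r)]<n^{-8}\},$$
$$t_r=\bigwedge\{w:\Pr[\mathrm{lo}_{K_r}(a\wedge c_r)\not\le w]<n^{-8}\}.$$
3. Call $\theta\in L$ *low* if $\Pr[a\not\le s_r\text{ and }\mathrm{lo}_{K_r}(a\wedge\theta)\le s_r]>n^{-3}$. Call it *high* if $\Pr[b\not\ge t_r\text{ and }\mathrm{hi}_{K_r}(b\vee\theta)\ge t_r]>n^{-3}$.
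4. If at least an $n^{-2}$ fraction of $\Theta_r$ is low, delete the low elements and set $w_r=s_r$. Otherwise, if at least an $n^{-2}$ fraction is high, delete the high elements and set $w_r=t_r$. Otherwise stop.
5. Let $\Theta_{r+1}$ be the remaining set. Query $w_r$ and set $c_{r+1}=f(w_r)$.

We show below that $\Theta_r$ is never empty. The procedure makes at most $1+n^3(2n^{11}q+1)\le n^{15}q$ queries, so the hypothesis applies throughout. Since $c_r$ belongs to both sets in Step 2, we have $t_r\le c_r\le s_r$. Hence $t_r\le w_r\le s_r$.

**Regular elements.** Consider any moment of the procedure, with current record $K$. Call a value of $a$ *regular* if $a\in A_K$ and $\mathrm{lo}_{K_j}(a\wedge c_j)\le t_j$ for every $t_j$ defined so far. Call a value of $b$ regular if $b\in B_K$ and $\mathrm{hi}_{K_j}(b\vee c_j)\ge s_j$ for every $s_j$ defined so far. By Lemma 1, each of $a$ and $b$ is irregular with probability at most
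$$n^{-4}+n^3\cdot n\cdot n^{-8}=2n^{-4}.$$

Let $c_r$ be the latest center, and let $0\le i<r$. We claim:

- **(A)** If $a$ is regular and $a\not\le w_i$, then some $a'\in A_K$ satisfies $a'\le a\wedge c_r$ and $a'\not\le w_i$. The dual statement holds for $b$.
- **(B)** If $b$ is regular and $b\ge w_0$, then $b\ge c_r$.

For (A), Lemma 2(2) gives $a'\in A_K$ with $a'\le a\wedge c_{i+1}$ and $a'\not\le w_i$. Suppose $a'\le a\wedge c_j$ with $i<j<r$. Since $A_K\subseteq A_{K_j}$,
$$a'\le\mathrm{lo}_{K_j}(a\wedge c_j)\le t_j\le w_j .$$
Lemma 2(1) gives $a'\le c_{j+1}$, and (A) follows by induction.

For (B), the dual of Lemma 2(1) gives $b\ge c_1$. If $b\ge c_j$ with $j<r$, then $b=\mathrm{hi}_{K_j}(b\vee c_j)\ge s_j\ge w_j$. Hence $b\ge c_{j+1}$.

**Termination.** We claim that $c_r\in\Theta_r$. Suppose round $i<r$ deleted the low elements, so that $w_i=s_i$. By (A) and $A_K\subseteq A_{K_i}$, every regular $a\not\le s_i$ has $\mathrm{lo}_{K_i}(a\wedge c_r)\not\le s_i$. Since $2n^{-4}\le n^{-3}$, the element $c_r$ was not low in round $i$. The case of high elements is dual.

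Thus $\Theta_r\ne\emptyset$ for all $r$. But $n^3$ complete rounds would leave at most $2^n(1-n^{-2})^{n^3}\le(2/e)^n<1$ elements. So the procedure stops in Step 4 of some round $r$.

**The four properties.** Take $K=K_r$, $c=c_r$, $s=s_r$, $t=t_r$, and let $\rho$ be uniform on $\Theta_r$.

By (B), a regular $b\ge w_0$ satisfies $b=\mathrm{hi}_K(b\vee c)\ge s$. So (1) and (2) give $\Pr[a\not\le s]\ge\frac12-2n^{-4}\ge\frac1{2n}$.

By (2), some regular $a$ satisfies $a\not\le w_0$. The element $a'$ from (A) has $a'\le\mathrm{lo}_K(a\wedge c)\le t$ and $a'\not\le w_0$. Hence $t\not\le w_0$, and the definition of $w_0$ gives $\Pr[t\not\le b]\ge\frac1{2n}$. This proves (i).

For (ii), $x$ is low with probability less than $n^{-2}$. For each $x$ that is not low, (i) bounds the first conditional probability by $2n\cdot n^{-3}$. The second inequality is dual.

Property (iii) is Lemma 1. Property (iv) follows from Step 1, because both conflict events can only shrink. ∎

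### 4.3 Splits that Preserve the Marginals

Inequalities between distributions below are pointwise.

**Definition 6 (Hard Instance).** An *instance* consists of a distribution $\kappa$ on a finite set $U\times V$ and maps $y:U\to L$ and $z:V\to L$. Its marginals are denoted $\mu$ and $\nu$. It is *$q$-hard* if there is a record $K$ such that every $q$-extension $K'$ of $K$ satisfies
$$\Pr_{(u,v)\sim\kappa}\big[(y(u),z(v))\text{ is in conflict at }K'\big]\ge1-1/n .$$

**Definition 7 (Split).** A *split* $\sigma$ of an instance consists of an element $c\in L$, a distribution $\rho$ on $L$, and distributions $\kappa_1,\kappa_2$ of triples $(u,v,x)\in U\times V\times L$, such that:

- **(S1)** $\kappa_1,\kappa_2\le n^{12}\,(\mu\times\nu\times\rho)$.
- **(S2)** Under both distributions $x$ has law $\rho$. Under $\kappa_1$ it is independent of $u$, and under $\kappa_2$ it is independent of $v$.

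A split has two *children*, which are again instances:

| Child | Distribution | Left variable | Right variable | Left map | Right map |
|---|---|---|---|---|---|
| 1 | $\kappa_1$ | $(u,x)$ | $v$ | $y(u)\wedge x$ | $z(v)\vee c$ |
| 2 | $\kappa_2$ | $u$ | $(v,x)$ | $y(u)\wedge c$ | $z(v)\vee x$ |

The split is $q$-hard if both children are. We write $\mu_\sigma$ and $\nu_\sigma$ for the laws of $u$ and $v$ under $(\kappa_1+\kappa_2)/2$.

**Lemma 5.** *Suppose an instance is $n^{23}q$-hard, and $S\subseteq U$, $T\subseteq V$ satisfy $\mu(S)+\nu(T)\ge1+2/n$. Then it has a $q$-hard split with $\kappa_1,\kappa_2$ supported on $S\times T\times L$.*

*Proof.* Let $W_K(u,v)$ be the number of witnesses of $(y(u),z(v))$ at $K$, and put
$$\Phi(K)=\sum_{(u,v)\in S\times T}\kappa(u,v)\ln\big(1+W_K(u,v)\big)\in[0,2n].$$
Start from the record that shows hardness, and apply Lemma 3 with parameters $n^{15}q$ and $n^{-6}$. We reach a record $K_0$ within $2n^{22}q\le n^{23}q$ queries.

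Let $E$ be the set of $(u,v)\in S\times T$ whose image is in conflict at $K_0$. Since $\kappa(S\times T)\ge2/n$, hardness gives $\kappa(E)\ge1/n$. Draw $(u,v)$ from $\kappa$ conditioned on $E$, and then draw a uniform witness $(a,b)$ at $K_0$.

For $0\le W\le W_0$ and $W_0\ge1$,
$$1-\frac W{W_0}\le2\,\frac{W_0-W}{1+W_0}\le2\ln\frac{1+W_0}{1+W}.$$
So at any $n^{15}q$-extension of $K_0$, the pair $(a,b)$ has ceased to be a witness with probability at most $2n\cdot n^{-6}\le n^{-4}$. Lemma 4 now gives $K,c,s,t,\rho$.

Let $\hat\mu$ and $\hat\nu$ be the laws of $(u,a)$ and $(v,b)$. Their marginals on $U$ and $V$ are at most $n\mu$ and $n\nu$. Define $\kappa_1$ as the law of $(u,v,x)$ in the following experiment.

1. Draw $(u,a)$ from $\hat\mu$ conditioned on $a\not\le s$. Independently draw $x\sim\rho$.
2. If $\mathrm{lo}_K(a\wedge x)\not\le s$, draw $(v,b)$ from $\hat\nu$ conditioned on $\mathrm{lo}_K(a\wedge x)\not\le\mathrm{hi}_K(b\vee c)$. Otherwise draw it from $\hat\nu$.

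Condition (S2) holds by construction. By (i) and (iii), the law of the experiment is at most $2n^9(\hat\mu\times\hat\nu\times\rho)$. Hence $\kappa_1\le2n^{11}(\mu\times\nu\times\rho)$, which gives (S1).

By (ii), the pair $(a\wedge x,b\vee c)$ is in conflict at $K$ with probability at least $1-3n^{-2}$. By (iv) and the density bound, a $q$-extension lowers this by at most $2n^9\cdot n^{-11}$. What remains is at least $1-5n^{-2}\ge1-1/n$. Since $a\le y(u)$ and $b\ge z(v)$, the first child is $q$-hard.

The distribution $\kappa_2$ is constructed dually, with the same $K$, $c$ and $\rho$. ∎

A single split may use only a small part of $U$ and $V$. Linear programming duality lets us mix splits so that nothing is lost on average.

For distributions $\mu_0\le n\mu$ and $\nu_0\le n\nu$, the *trivial split on $(\mu_0,\nu_0)$* has $c=\bot$, has $\rho$ concentrated on $\bot$, and has $\kappa_1=\kappa_2=\mu_0\times\nu_0\times\rho$.

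**Lemma 6.** *An $n^{23}q$-hard instance has a finitely supported random split $\sigma$ that is $q$-hard with probability at least $1-2/n$ and satisfies*
$$\mathbb E\,\mu_\sigma=\mu,\qquad\mathbb E\,\nu_\sigma=\nu.\tag{3}$$

*Proof.* Choose one split for each pair $(S,T)$ allowed in Lemma 5. Over these finitely many splits, maximize $\sum\lambda_\sigma$ subject to
$$\lambda\ge0,\qquad\sum\lambda_\sigma\mu_\sigma\le\mu,\qquad\sum\lambda_\sigma\nu_\sigma\le\nu .$$

Suppose the optimum is less than $1-2/n$. By duality there are functions $\varphi\ge0$ on $U$ and $\psi\ge0$ on $V$ with
$$\mathbb E_\mu\varphi+\mathbb E_\nu\psi<1-2/n,\qquad \mathbb E_{\mu_\sigma}\varphi+\mathbb E_{\nu_\sigma}\psi\ge1\ \text{ for every chosen }\sigma.$$
For $\xi$ uniform in $(0,1)$, let $S=\{\varphi<\xi\}$ and $T=\{\psi<1-\xi\}$. The expectation of $\mu(U\setminus S)+\nu(V\setminus T)$ is at most $\mathbb E_\mu\varphi+\mathbb E_\nu\psi$. So some $\xi$ gives $\mu(S)+\nu(T)>1+2/n$. The split chosen for this pair has $\mathbb E_{\mu_\sigma}\varphi+\mathbb E_{\nu_\sigma}\psi<1$, a contradiction.

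Scale an optimal solution to total weight $1-2/n$. The unused parts of $\mu$ and $\nu$ both have mass $2/n$. Normalize them to $\mu_0$ and $\nu_0$, and give weight $2/n$ to the trivial split on $(\mu_0,\nu_0)$. ∎

## 5 Bounding the Number of Splits

We now prove Theorem 2. Suppose that no strategy settles the record within $n^{23m}$ queries. The game is finite, so some adversary keeps every record of that length unsettled. Extend it arbitrarily to longer records. The instance with one-point sets $U,V$ and with $y=\top$, $z=\bot$ is then $n^{23m}$-hard.

We split this instance $m$ times. Pairs that descend from different children of a split satisfy the comparabilities of a crossing family, provided they use the same value of $x$. Fixing the value of $x$ at every level might leave only one child available at each split. We therefore fix it only at a random set of levels.

### 5.1 The Random Path

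For $j=1,\dots,m$, draw a split $\sigma_j$ of the current instance. Use Lemma 6 with $q=n^{23(m-j)}$ if the instance is $n^{23}q$-hard. Otherwise use the trivial split on its own marginals. In both cases (3) holds. Then toss a fair coin $\epsilon_j\in\{1,2\}$ and pass to that child.

Let $c_j$ and $\rho_j$ belong to $\sigma_j$, and write
$$\pi_j=(\sigma_1,\epsilon_1,\dots,\sigma_j,\epsilon_j),\qquad N_k=\{j:\epsilon_j=k\}\quad(k=1,2).$$
Finally, draw a sample from the last instance. It is a vector $x=(x_1,\dots,x_m)$ with left variable $x_{N_1}$ and right variable $x_{N_2}$. Its images in $L$ are
$$Y=\bigwedge_{j\in N_1}x_j\wedge\bigwedge_{j\in N_2}c_j,\qquad Z=\bigvee_{j\in N_1}c_j\vee\bigvee_{j\in N_2}x_j .\tag{4}$$

**Lemma 7.**

1. *$\Pr[Y\not\le Z]\ge3/4$.*
2. *Given $\pi_m$, the law of $x$ is at most $n^{24m}\,(\rho_1\times\dots\times\rho_m)$.*
3. *Given $\pi_j$, the coordinate $x_j$ has law $\rho_j$ and is independent of the vector $(x_i:i<j,\ \epsilon_i=\epsilon_j)$.*

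*Proof.* The last instance is $1$-hard with probability at least $1-2m/n$. Thus $\Pr[Y\le Z]\le(2m+1)/n$. This is at most $1/4$, because $\beta\le n$ and $n\ge2^{23}$.

By (S1), each marginal of a child has density at most $n^{12}$ relative to the corresponding marginal of the parent, with an extra factor $\rho$ on the side that receives $x$. By induction, the product of the two marginals at depth $j$ is at most $n^{24j}(\rho_1\times\dots\times\rho_j)$. Applying (S1) at the last step gives part 2.

By (3), averaging over $(\sigma_{j+1},\epsilon_{j+1})$ leaves the law of the old left variable unchanged, and likewise the law of the old right variable. Backward induction from $m$ shows that, given $\pi_j$, the left coordinates up to $j$ follow the left marginal of the instance at depth $j$. The same holds on the right. Part 3 now follows from (S2). ∎

For an index set $R$, write $x_{R<j}$ for $(x_i:i\in R,\ i<j)$. For $J\subseteq\{1,\dots,m\}$, define
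$$\mathcal H(J)=\sum_{j\in J}\mathrm H\big(\epsilon_j\mid\pi_{j-1},\sigma_j,x_{J<j},x_j\big),$$
where $\mathrm H$ is Shannon entropy. This measures how much branching remains at the levels in $J$ when their coordinates are fixed. We bound it from both sides.

### 5.2 Upper Bound from the Breadth

**Lemma 8.** *For every $J$, we have $\mathcal H(J)\le\log(2\beta)+|J|/4$.*

*Proof.* Write the *transcript* $(\pi_m,x_J)$ level by level. At a level $j\in J$ list $\sigma_j,x_j,\epsilon_j$ in this order. At any other level list $\sigma_j,\epsilon_j$. Call the entries $\epsilon_j$ with $j\in J$ *free*.

For every possible prefix whose next entry is not free, sample that entry from its conditional law, independently for different prefixes. Call the resulting table $\omega$. Generate a transcript by reading the non-free entries from $\omega$ and drawing each free entry from its conditional law given the prefix.

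This transcript has the correct distribution, since each cell of the table is read at most once. Given $\omega$, every prefix is determined by the free entries in it. The chain rule gives
$$\mathrm H(\epsilon_J\mid\omega)=\mathcal H(J).$$

Call a transcript *good* if $x_J$ can be completed to a vector $x$ for which (4) gives $Y\not\le Z$. By Lemma 7(1), the transcript is good with probability at least $3/4$.

Fix $\omega$, and choose one such pair $(Y,Z)$ for each good transcript that $\omega$ can generate. Two distinct transcripts of this kind first differ at a free entry $\epsilon_j$. They therefore share $c_j$ and $x_j$. Let $(Y,Z)$ belong to the one with $\epsilon_j=1$, and $(Y',Z')$ to the other. By (4),
$$Y\le x_j\le Z',\qquad Y'\le c_j\le Z .$$
So the chosen pairs form a crossing family, and there are at most $\beta$ of them.

Conditioning on whether the transcript is good now gives $\mathrm H(\epsilon_J\mid\omega)\le1+\log\beta+|J|/4$. ∎

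### 5.3 Lower Bound for a Random Set of Levels

**Lemma 9.** *Let $J$ contain each level independently with probability $p=1/(144\log n)$. Then $\mathbb E_J\,\mathcal H(J)\ge pm/2$.*

*Proof.* We write $\mathrm D(\cdot\|\cdot)$ for relative entropy and $\mathrm I$ for mutual information. All information quantities are computed for fixed $J$. Let $R$ be one of $\emptyset$, $J$, $N_k$ or $J\cup N_k$. Whether $j\in R$ is then determined by $\pi_j$. Put
$$\Delta(R)=\mathbb E_{\pi_m}\,\mathrm D\Big(\operatorname{law}(x_R\mid\pi_m)\,\Big\|\,\prod_{j\in R}\rho_j\Big).$$

**Step 1: a random set of coordinates carries little information.** We claim that
$$\mathbb E_J\big[\Delta(J\cup R)-\Delta(R)\big]\le m/6\qquad\text{for }R\in\{\emptyset,N_1,N_2\}.\tag{5}$$
This is a relative entropy form of Shearer's inequality [7]; we include the proof.

Condition on $\pi_m$ and apply the chain rule, listing the coordinates in $R$ first. The difference of the two relative entropies is
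$$\sum_{j\in J\setminus R}\mathbb E\,\mathrm D\big(\operatorname{law}(x_j\mid x_R,x_{J<j})\,\|\,\rho_j\big).$$
By convexity, a term can only grow if we condition on $x_R$ and all of $x_1,\dots,x_{j-1}$. The enlarged terms do not depend on $J$. Their sum over all $j\notin R$ is at most the relative entropy of the whole vector, which is at most $24m\log n$ by Lemma 7(2). Each term is present with probability $p$, and $p\cdot24m\log n=m/6$. This proves (5).

**Step 2: the same information in order of time.** Let
$$g_j(R)=\mathrm I(\sigma_j,\epsilon_j\,;\,x_{R<j}\mid\pi_{j-1}).$$
Let $h_j(R)$ be the mutual information of $x_j$ and $x_{R<j}$ under the law conditioned on the value of $\pi_j$. Thus $h_j(R)$ is a function of $\pi_j$. Both quantities are nonnegative and nondecreasing in $R$.

The number $\Delta(R)$ is the relative entropy between the law of $(\pi_m,x_R)$ and a reference law. In the reference law the path has the same distribution, and given the path the $x_j$ are independent with laws $\rho_j$.

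Reveal $\sigma_1,\epsilon_1,x_1,\sigma_2,\epsilon_2,x_2,\dots$, omitting $x_j$ when $j\notin R$. Under the reference law, $(\sigma_j,\epsilon_j)$ depends on the past only through $\pi_{j-1}$, and $x_j$ has conditional law $\rho_j$. Under the true law, $x_j$ has law $\rho_j$ given $\pi_j$, by Lemma 7(3). The chain rule therefore gives
$$\Delta(R)=\sum_jg_j(R)+\sum_j\mathbb E\big[\mathbf 1_{j\in R}\,h_j(R)\big].\tag{6}$$
In particular,
$$\sum_jg_j(J)\le\Delta(J).\tag{7}$$

By Lemma 7(3), $h_j(N_k)=0$ whenever $j\in N_k$. Hence $\Delta(N_k)=\sum_jg_j(N_k)\le\sum_jg_j(J\cup N_k)$. Using (6) for $J\cup N_k$, we obtain
$$\sum_j\mathbb E\big[\mathbf 1_{j\in N_k}h_j(J)\big]\le\sum_j\mathbb E\big[\mathbf 1_{j\in N_k}h_j(J\cup N_k)\big]\le\Delta(J\cup N_k)-\Delta(N_k).\tag{8}$$
Every level lies in $N_1$ or in $N_2$. Adding (7) and both cases of (8), and applying (5), gives
$$\mathbb E_J\sum_{j=1}^m\big(g_j(J)+\mathbb E\,h_j(J)\big)\le m/2.\tag{9}$$

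**Step 3: the coins remain uncertain.** For every level $j$, put
$$d_j(J)=\mathrm I(\epsilon_j\,;\,x_{J<j},x_j\mid\pi_{j-1},\sigma_j).$$
Given $(\pi_{j-1},\sigma_j)$, the coordinate $x_j$ has law $\rho_j$ for both values of $\epsilon_j$, so it is independent of $\epsilon_j$. With every term conditioned on $(\pi_{j-1},\sigma_j)$, we have
$$\begin{aligned}d_j(J)&=\mathrm I(\epsilon_j;x_{J<j})+\mathrm I(\epsilon_j;x_j\mid x_{J<j})\\&\le g_j(J)+\mathrm I(x_j;\epsilon_j,x_{J<j})\\&=g_j(J)+\mathbb E\,h_j(J).\end{aligned}$$

The coin is fair, so $\mathcal H(J)=\sum_{j\in J}(1-d_j(J))$. The number $d_j(J)$ depends only on $J\cap\{1,\dots,j-1\}$, which is independent of the event $j\in J$. By (9),
$$\mathbb E_J\,\mathcal H(J)=p\Big(m-\mathbb E_J\sum_jd_j(J)\Big)\ge pm/2 .\qquad∎$$

*Proof of Theorem 2.* Lemmas 8 and 9 give $pm/2\le\log(2\beta)+pm/4$. Therefore
$$m\le\frac{4\log(2\beta)}p=576\log n\cdot\log(2\beta),$$
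contrary to the definition of $m$. So the assumed adversary does not exist. ∎

## 6 Finding Equilibria in Supermodular Games

### 6.1 Supermodular Games and Tarski's Fixed Points

**Definition 8 (Supermodular Game).** Each player $i$ has a finite lattice $S_i$ of strategies and a payoff $u_i$ on $S=\prod_iS_i$. The game is supermodular if the following hold for every player $i$:

- $u_i(a\vee a',s_{-i})+u_i(a\wedge a',s_{-i})\ge u_i(a,s_{-i})+u_i(a',s_{-i})$ for all $a,a'\in S_i$ and all $s_{-i}$.
- For $a\le a'$, the difference $u_i(a',s_{-i})-u_i(a,s_{-i})$ is nondecreasing in $s_{-i}$.

**Lemma 10 (Topkis [15]).** *Each player has a least best response $\underline B_i(s_{-i})$, and it is order preserving in $s_{-i}$.*

*Proof.* Let $a$ and $a'$ be best responses to $s_{-i}$ and $s'_{-i}$, where $s_{-i}\le s'_{-i}$. Then
$$\begin{aligned}0&\le u_i(a,s_{-i})-u_i(a\wedge a',s_{-i})\\&\le u_i(a\vee a',s_{-i})-u_i(a',s_{-i})\\&\le u_i(a\vee a',s'_{-i})-u_i(a',s'_{-i})\le0 .\end{aligned}$$
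So $a\wedge a'$ is a best response to $s_{-i}$. The case $s_{-i}=s'_{-i}$ shows that a least best response exists. Taking $a$ and $a'$ least then gives $a\le a'$. ∎

### 6.2 Equilibrium Computation in Supermodular Games

**Theorem 5.** *Consider a supermodular game with $|S|\ge4$, and suppose $\underline B(s)=(\underline B_i(s_{-i}))_i$ is given as an oracle. A pure Nash equilibrium can be found deterministically with $2^{O((\log\log|S|)^3)}$ queries.*

*Proof.* The set $S$ is a finite lattice, and $\underline B$ is order preserving by Lemma 10. Every fixed point of $\underline B$ is a pure Nash equilibrium. Apply Theorem 3. ∎

## 7 Conclusion and Open Problems

The lattice axioms alone guarantee that a Tarski fixed point can be found with quasi-polynomially many queries. This separates Tarski's theorem, on all known finite lattices, from the line-following and local search principles, which need exponentially many queries. Three questions remain.

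1. Corollary 1 leaves a gap between the exponents $2$ and $3$. The extra factor in our proof comes from selecting only a $1/\Theta(\log n)$ fraction of the levels in Lemma 9. Is $(\log|L|)^{O(\log(2\beta))}$ achievable on every lattice?
2. Our settling strategy is obtained by exhaustive search. For which succinct lattices, such as that of Example 1, can the total running time be made quasi-polynomial?
3. An order preserving function on a finite poset with a least element also has a fixed point. Does a quasi-polynomial query bound hold there?
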